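\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\chara}{char}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bl}{\beta^{lin}}
\let\phi=\varphi
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Construction}[Theorem]{Construction}
\title{Bounds for the linear strand of higher syzygy modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herzog conjectured that a $k$-th syzygy module whose linear strand has length $p$ satisfies $\bl_i\geq\binom{p+k}{i+k}$. This is true for $k\leq 1$ and false in general. We find the optimal bounds for $k=2$ in characteristic zero: the conjecture is true for all $i\geq1$, and the minimum of $\bl_0$ is $\binom{p+1}{2}+2$. In positive characteristic we prove it for every $k$ up to a factor $O((\log p)^k)$. For modules with a linear resolution in characteristic two we show that it holds exactly in the range $i\geq\min(k,p)-1$.
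\end{abstract}
\maketitle

\section*{Introduction}
Let $K$ be a field, $S=K[x_1,\ldots,x_n]$ the standard graded polynomial ring, and $M$ a finitely generated graded $S$-module of initial degree $d$. The linear strand of its minimal free resolution has the ranks $\bl_i(M)=\dim_K\Tor_i(M,K)_{i+d}$, and its length is the largest $p$ with $\bl_p(M)\neq0$. Herzog \cite{HE} proposed that the $k$-th syzygy module of $K$ in $p+k$ variables is extremal.

\begin{Conjecture}
A $k$-th syzygy module $M$ with a linear strand of length $p$ satisfies
\begin{equation}\tag{H}
\bl_i(M)\geq\binom{p+k}{i+k}\qquad(0\leq i\leq p).
\end{equation}
\end{Conjecture}

Herzog settled $k=0$. For $k=1$, the case $i=0$ goes back to Green \cite{GR} and the case of monomial ideals to Reiner and Welker \cite{REWE}. R\"omer \cite{RO} proved (H) for $k=1$, for $i=p-1$, and for $\mathbb{Z}^n$-graded modules. Later McCullough \cite{MC}, adapting a construction of Iyengar and Walker \cite{IYWA}, found modules with a linear resolution and $k=p$ which violate (H) for $i\leq k-2$; see also \cite{COHEIY}. He asked for the minimal Betti numbers of syzygy modules with a linear resolution.

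We show that much of the conjecture survives for $k\geq2$. In Section 2 we solve the case $k=2$ when $\chara K=0$ or $\chara K>p+1$. For $p\geq1$ we get
$$
\bl_0(M)\geq\binom{p+1}{2}+2,\qquad \bl_i(M)\geq\binom{p+2}{i+2}\quad(1\leq i\leq p),
$$
and over an infinite field a single module attains all these bounds (\ref{second} and \ref{sharp}).

Section 3 treats all $k\geq2$ and all modules in characteristic $\ell>0$. We prove in \ref{positive} that
$$
\bl_i(M)\geq\frac{1}{(16\ell k^2\log_2(p+k))^{k}}\binom{p+k}{i+k}\qquad(0\leq i\leq p).
$$
So for fixed $k$ and $i$ the minimum of $\bl_i$ is $p^{i+k-o(1)}$, with the exponent predicted by Herzog. The results of \cite{RO} give the exponent $i+1$. If $i/\log p\to\infty$, the factor in front improves to $1-o(1)$.

In Section 4 we assume $\pd M=p$, as is the case for a linear resolution. Then (H) itself holds for $i\geq(k-1)(\ell-1)$ in characteristic $\ell$, and for $i\geq p-p/k$ over any field (\ref{maximal}). In characteristic two this determines the range of validity of (H) for such modules: it is $i\geq\min(k,p)-1$.

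These results suggest that (H) holds whenever $i\geq k-1$. We do not prove this in general. In particular, in characteristic zero the order of growth of the minimal $\bl_0$ in $p$ remains undetermined for $k\geq3$.

As in \cite{HE,RO}, we work with the contractions of one Koszul cycle. The trace in Section 2 is modelled on Bott's partial connection \cite{BO}. The symmetry of the tensor square of a resolution was used to bound total Betti numbers by Walker \cite{WA}, and in characteristic two in \cite{VAWA,VA}. Our way of using higher tensor powers is borrowed from the proof of the topological Tverberg theorem for prime powers \cite{OZ,VO}.

\section{Preliminaries on Koszul cycles}
Throughout, $k\geq2$, $p\geq1$ and $q=p+k$, and $M$ is a $k$-th syzygy module with a linear strand of length $p$. Thus we have an exact sequence of finitely generated graded modules
$$
0\to M=F_k\xrightarrow{\delta}F_{k-1}\xrightarrow{\delta}\cdots\xrightarrow{\delta}F_0\to N\to0
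$$
with $F_0,\ldots,F_{k-1}$ free. Such a sequence exists if and only if $M$ satisfies Serre's condition $\mathcal{S}_k$; see \cite[2.13]{RO}. To prove lower bounds we may assume that $K$ is infinite and that \emph{the initial degree of $M$ is $k$}.

Let $\mm=(x_1,\ldots,x_n)$, $V=S_1$ and $U=V^*$, with dual basis $\varepsilon_1,\ldots,\varepsilon_n$. For an $S$-module $X$ we regard $y\in\bigwedge^cV\otimes_K X$ as a linear map $\bigwedge^cU\to X$. The Koszul differential is $(\partial y)(\xi)=\sum_ax_ay(\varepsilon_a\wedge\xi)$. Let $P_i$ be the space of cycles in $\bigwedge^iV\otimes M_k$. It contains no non-zero boundaries, so $\dim P_i=\bl_i(M)$. We fix $0\neq z\in P_p$. For $\xi\in\bigwedge^{p-i}U$ the contraction $z(-\wedge\xi)$ lies in $P_i$.

The following construction replaces the $n$ variables by $q$ variables, at the price of a larger ring of coefficients.

\begin{Construction}\label{constr}
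Set $z_k=z$. The Koszul complex of a free module is acyclic. Hence we find successively $z_c\in\bigwedge^{q-c}V\otimes (F_c)_c$ with $\partial z_c=\delta z_{c+1}$, for $c=k-1,\ldots,0$.

Choose $u_1,\ldots,u_p\in U$ with $z(u_1\wedge\cdots\wedge u_p)\neq0$. The image of this element in $F_{k-1}$ is a non-zero vector of polynomials. Choose a point $u_{p+1}\in U$ at which it does not vanish. Put
$$
B=\{p+2,\ldots,q\},\qquad T=K[t_{ab}\colon a\in[n],\,b\in B],\qquad \ft=(t_{ab})\subset T,
$$
and $u_b=\sum_at_{ab}\varepsilon_a$ for $b\in B$. The ring $R=T[s_1,\ldots,s_q]$ is an $S$-algebra via $x_a\mapsto\sum_bx_a(u_b)s_b$. We grade it by $\deg s_b=1$ and $\deg t_{ab}=0$.

Let $E=\bigwedge T^q$, with the usual basis $e_J$, $J\subseteq[q]$, and let $\partial_b$ be contraction with $e_b^*$. The Koszul complex of $s_1,\ldots,s_q$ is $\KK=E\otimes_TR$ with $\partial=\sum_bs_b\partial_b$. Since $E$ is freely generated by $e_{[q]}$ over the exterior algebra on the $\partial_b$, there is a unique $T$-linear map $E\to\bigwedge U\otimes T$, $\Theta\mapsto\Theta^\vee$, with
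$$
e_{[q]}^\vee=1,\qquad(\partial_b\Theta)^\vee=u_b\wedge\Theta^\vee.
$$
Thus $e_J^\vee=\pm u_{[q]\setminus J}$, where $u_I=\bigwedge_{b\in I}u_b$. For $0\leq c\leq k$ define $R$-linear maps
$$
\phi_c\colon\KK_c\to F_c\otimes_SR,\qquad\phi_c(\Theta)=z_c(\Theta^\vee)\quad(\Theta\in E_c).
$$
From $\sum_bs_bu_b=\sum_ax_a\varepsilon_a$ we get $\delta\phi_c=\phi_{c-1}\partial$. The element $\phi_c(e_J)$ has degree $c$. We write $g=\phi_0(1)$, and $\bar g$ for its class in $N\otimes_SR$.
\end{Construction}

\begin{Lemma}\label{nonzero}
We have $\bar g\neq0$, and the annihilator of $\bar g$ is contained in $(\ft,s_1,\ldots,s_q)$.
\end{Lemma}
\begin{proof}
Introduce weights in $\mathbb{Z}^B$. For $b\in B$, the weight of $t_{ab}$ is the $b$-th unit vector and the weight of $s_b$ is its negative. The other $s_b$ have weight $0$, and so has the image of $S$. Only constants have degree $0$ and weight $0$, and $\bar g$ is homogeneous for both gradings. So it is enough to prove $\bar g\neq0$.

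For $b\in B$, the elements of $R$ whose weight has $b$-th entry zero form the ring
$$
K[s_bt_{ab},\,s_c,\,t_{ac}\colon c\neq b]=S[s_c,\,t_{ac}\colon c\neq b],
$$
a polynomial ring over $S$. Hence $F\otimes_SR$ is acyclic in every weight with a zero entry.

Suppose $g=\delta h(1)$ for some $h(1)\in F_1\otimes R$. For $\emptyset\neq J\subseteq B$ the weight of $\phi(e_J)$ is the indicator vector of $B\setminus J$, which has a zero entry. By induction on $|J|$ we therefore find $h(e_J)\in F_{|J|+1}\otimes R$, of the same degree and weight as $\phi(e_J)$, such that
$$
\phi(e_J)=\delta h(e_J)+h(\partial e_J).
$$
Here $h$ is extended $R$-linearly. Now $h(e_B)\in M\otimes R$ has degree $k-1$, so it is zero. Thus $\phi(e_B)\equiv0$ modulo $(s_b\colon b\in B)$. Modulo the same ideal,
$$
\pm\delta z(u_1\wedge\cdots\wedge u_p)=\delta\phi(e_{p+1}\wedge e_B)\equiv s_{p+1}\phi(e_B)\equiv0 .
$$
Setting $s_{p+1}=1$ and all other variables of $R$ equal to $0$ contradicts the choice of $u_{p+1}$.
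\end{proof}

For $0\leq i\leq p$ consider the $T$-linear map
$$
\psi_i\colon E_{i+k}\to\Hom_T(E_i,M_k\otimes_KT),\qquad\psi_i(\Theta)(e_J)=z(u_J\wedge\Theta^\vee).
$$
Set $I_{i+k}=\Ker\psi_i$ and $r_i=\rank\psi_i=\binom{q}{i+k}-\rank I_{i+k}$. By definition,
\begin{equation}\label{kill}
\partial_bI_j\subseteq I_{j-1}\quad(j>k),\qquad\phi_k(I_k)=0.
\end{equation}

\begin{Lemma}\label{ranks}
We have $\bl_i(M)\geq r_i$, and $r_i/\binom qi$ is a non-increasing function of $i$.
\end{Lemma}
\begin{proof}
The first claim holds because $\psi_i$ factors through the map $E_{i+k}\to P_i\otimes T$, $\Theta\mapsto z(-\wedge\Theta^\vee)$.

For the second we work over the fraction field of $T$. Fix a basis of $M_k$. The target of $\psi_i$ then has a basis indexed by the pairs $(m,J)$, where $m$ is a basis element and $|J|=i$. Order the pairs first by $m$ and then lexicographically by $J$. Exactly $r_i$ pairs are initial terms of elements of the image. We have $\psi_i(\Theta)(-\wedge e_b)=\psi_{i-1}(\partial_b\Theta)$. So if $(m,J)$ is an initial term for $\psi_i$ and $b\in J$, then $(m,J\setminus\{b\})$ is one for $\psi_{i-1}$. Double counting gives $ir_i\leq(q-i+1)r_{i-1}$.
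\end{proof}

\section{Optimal bounds for second syzygy modules}
In this section $k=2$ and $q=p+2$. We identify $E_2$ with the alternating $q\times q$ matrices over $T$ and write $s$ for the column $(s_1,\ldots,s_q)^t$. The $R$-module
$$
Y=\{y\in R^q\colon s^t\alpha y=0\text{ for all }\alpha\in I_2\}
$$
contains $s$.

\begin{Lemma}\label{split}
There is no $R$-linear map $\tau\colon Y\to R$ with $\tau(s)=1$. Moreover $\rank Y\geq3$.
\end{Lemma}
\begin{proof}
By (\ref{kill}), $\phi_1(\partial\alpha)=0$ for $\alpha\in I_2$. This says that the column $y=(\phi_1(e_b))_b$ lies in $F_1\otimes_SY$. Also $(\delta\otimes1)y=g\otimes s$. If $\tau$ existed, then $g=\delta((1\otimes\tau)y)$, contrary to \ref{nonzero}.

Since $q\geq3$, the complex $R\to\KK_1\to\KK_2\to\KK_3$ given by multiplication with $s$ is exact at the two middle terms. So $Y/Rs\cong s\wedge Y\subseteq\KK_2$. We claim that $\KK_2/(s\wedge Y)$ is torsion-free. Let $f\zeta=s\wedge y$ with $0\neq f\in R$ and $y\in Y$. Then $s\wedge\zeta=0$, so $\zeta=s\wedge y'$. Now $fy'-y\in Rs$ gives $y'\in Y$, as claimed. Hence $Y/Rs$ is reflexive. If its rank were at most one, it would be free because $R$ is factorial, and $\tau$ would exist.
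\end{proof}

\begin{Lemma}\label{trace}
Let $\chara K=0$ or $\chara K>p+1$, and let $L$ be the fraction field of $R$. If $\omega$ lies in the $L$-span of $I_2$ and $\omega s=0$, then $\omega=0$.
\end{Lemma}
\begin{proof}
For $y\in Y$ let $D_y=(\partial y_b/\partial s_c)_{b,c}$ be the Jacobian matrix. The entries of $\alpha\in I_2$ do not involve $s$. Differentiating $s^t\alpha y=0$ once and twice gives
$$
(\alpha y)_b+s^t\alpha\frac{\partial y}{\partial s_b}=0,\qquad
(\alpha D_y)_{bc}+(\alpha D_y)_{cb}+s^t\alpha\frac{\partial^2y}{\partial s_b\partial s_c}=0.
$$
These equations are linear in $\alpha$, so they hold for $\omega$. Since $s^t\omega=0$, they become
$$
\omega y=0,\qquad\omega D_y=D_y^t\,\omega .
$$
Thus $\Ker\omega\subseteq L^q$ contains $Y$ and is stable under every $D_y$. Let $\tau(y)$ be the trace of $D_y$ on $L^q/\Ker\omega$.

For $f\in R$ the image of $D_{fy}-fD_y$ lies in $Ly\subseteq\Ker\omega$. So $\tau\colon Y\to L$ is $R$-linear. Furthermore $\tau(y)$ is a sum of eigenvalues of a matrix over $R$. It is therefore integral over $R$, and hence belongs to $R$. Finally $D_s$ is the identity, so $\tau(s)=\rank\omega\leq p+1$. If $\omega\neq0$, this integer is a unit of $K$, which contradicts \ref{split}.
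\end{proof}

\begin{Theorem}\label{second}
Let $M$ be a second syzygy module whose linear strand has length $p\geq1$. If $\chara K=0$ or $\chara K>p+1$, then
$$
\bl_0(M)\geq\binom{p+1}{2}+2\qquad\text{and}\qquad\bl_i(M)\geq\binom{p+2}{i+2}\quad(1\leq i\leq p).
$$
\end{Theorem}
\begin{proof}
Suppose $I_j\neq0$ for some $j\geq3$. By (\ref{kill}) there is a non-zero $\Theta\in I_3$. Then $\omega=\partial\Theta=\sum_bs_b\partial_b\Theta$ is a non-zero element of the span of $I_2$. It satisfies $\partial\omega=0$, that is, $\omega s=0$. This contradicts \ref{trace}. Hence $r_i=\binom{q}{i+2}$ for $i\geq1$.

By \ref{trace} the rows $s^t\alpha$ with $\alpha\in I_2$ span an $L$-space of dimension $\rank I_2$. Therefore $\rank I_2=q-\rank Y\leq p-1$ by \ref{split}, and
$$
r_0\geq\binom{p+2}{2}-(p-1)=\binom{p+1}{2}+2 .
$$
Now apply \ref{ranks}.
\end{proof}

The extremal module comes from the construction of Bruns \cite{BR}. Its use for lowering $\bl_0$ was pointed out in \cite{MC}.

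\begin{Proposition}\label{sharp}
Let $K$ be infinite, $p\geq1$ and $n=p+2$. There is a second syzygy module with a linear resolution of length $p$ for which all inequalities of \ref{second} are equalities.
\end{Proposition}
\begin{proof}
Let $Z$ be the second syzygy module of $K$. It is generated by $Z_2$, and it is locally free of rank $p+1$ away from the origin. At any point other than the origin, the $(p-1)$-tuples in $Z_2$ which become dependent in the fibre form a set of codimension $3$. So a general tuple is independent outside a set of codimension at least $3$. It yields an exact sequence
$$
0\to S(-2)^{p-1}\to Z\to M\to0 .
$$
The tuple is part of a minimal system of generators of $Z$. Hence $M$ has $\binom{p+2}{2}-(p-1)$ generators, and $\Tor_i(M,K)\cong\Tor_i(Z,K)$ for $i\geq1$. In particular $M$ has depth $2$. At primes other than $\mm$ its projective dimension is at most $1$, and it is free in codimension $2$. So $M$ satisfies $\mathcal{S}_2$.
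\end{proof}

\section{Lower bounds in positive characteristic}
In this section $\chara K=\ell>0$ and $k\geq2$ is arbitrary. Let $Q>1$ be a power of $\ell$, and let $\Gamma$ be the elementary abelian group of order $Q$. The first lemma is an algebraic form of the argument in \cite{OZ,VO}.

\begin{Lemma}\label{group}
Let $C$ be a bounded complex of $K\Gamma$-modules. Suppose that $C_a=0$ for $a<j$, that $C_j=K$ is the trivial module, and that each $C_a$ with $a>j$ is a direct sum of modules induced from proper subgroups. Then the inclusion of the subcomplex $C_j$ into $C$ does not factor through a bounded exact complex of $K\Gamma$-modules.
\end{Lemma}
\begin{proof}
Assume $j=0$. Let $\chi\in H^*(\Gamma,K)$ be the product of the Bocksteins of all non-zero elements of $H^1(\Gamma,\mathbb{F}_\ell)$. These Bocksteins are non-zero elements of a polynomial subring, so $\chi$ is not nilpotent. Its restriction to any proper subgroup is zero. By Shapiro's lemma $\chi$ kills $H^*(\Gamma,C_a)$ for $a>0$. Hence a power of $\chi$ kills the hypercohomology $H^*(\Gamma,C/C_0)$.

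A factorization would make $H^*(\Gamma,K)\to H^*(\Gamma,C)$ the zero map. Then $1\in H^0(\Gamma,K)$ would come from $H^{-1}(\Gamma,C/C_0)$, and $\chi$ would be nilpotent.
\end{proof}

We write $\ft^{[Q]}$ for the ideal generated by all $t_{ab}^Q$.

\begin{Proposition}\label{smith}
If $j>Q(k-1)$, then $I_j\subseteq\ft^{[Q]}E_j$.
\end{Proposition}
\begin{proof}
For a complex $X$ of $R$-modules let $X^{\otimes\Gamma}$ be the tensor product over $T$ of copies of $X$ indexed by $\Gamma$. It is a complex over $R^{\otimes\Gamma}=T[s_b^\gamma\colon b\in[q],\gamma\in\Gamma]$, where $\gamma$ is an upper index. Let $C(X)$ be its tensor product with the Koszul complex of the elements $\sigma_b=\sum_\gamma s_b^\gamma$, and call the generators of this Koszul complex $f_1,\ldots,f_q$. The group $\Gamma$ acts on $C(X)$: it fixes the $f_b$ and permutes the factors by translation, with the usual signs. Let $\Theta\in I_j$.

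\emph{Step 1: an invariant cycle.}
Let $G$ be the free complex $F_{k-1}\otimes R\to\cdots\to F_0\otimes R$. Define $\phi'\colon\KK\to G$ by $\phi'_c=\phi_c$ for $c<k$ and $\phi'_c=0$ for $c\geq k$. The defect $\delta\phi'-\phi'\partial$ equals $-\delta\phi_k$ on $\KK_k$ and is zero elsewhere. By (\ref{kill}) it kills $\Theta$ and all its iterated contractions.

The complex $C(\KK)$ is an exterior algebra on the $f_b$ and the $e_b^\gamma$. Substituting the invariant cycles $f_b-\sum_\gamma e_b^\gamma$ for the $e_b$ in $\Theta$ gives an invariant cycle $\tilde\Theta$. Fix $\gamma$ and expand $\tilde\Theta$ in the monomials in all generators other than $e_1^\gamma,\ldots,e_q^\gamma$. Up to sign, the coefficients are iterated contractions of $\Theta$, written in the $e_b^\gamma$. So the defect, applied in any one factor, kills $\tilde\Theta$. Consequently
$$
\zeta=(1\otimes\phi'^{\otimes\Gamma})(\tilde\Theta)\in C(G)_j
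$$
is an invariant cycle.

The $\sigma_b$ form a regular sequence. Hence $C(G)$ has the same homology as $G^{\otimes\Gamma}/(\sigma_1,\ldots,\sigma_q)G^{\otimes\Gamma}$, and this complex vanishes above homological degree $Q(k-1)$. Therefore the cycles in $C(G)_j$ together with all $C(G)_a$, $a>j$, form a bounded exact complex of $K\Gamma$-modules. It contains $\zeta$.

\emph{Step 2: passage to monomials.}
For $D\geq2$ let $R_D$ be the quotient of $R$ by the $D$-th powers of all variables. Its socle is spanned by $\theta\pi$, where $\theta=\prod t_{ab}^{D-1}$ and $\pi=\prod s_b^{D-1}$. We shift its grading so that $\pi$ has degree $0$. The injective hull of $K=R/(\ft,s_1,\ldots,s_q)$ is the union of the $R_D$, and by \ref{nonzero} there is a surjection $R\bar g\to K$. So for some $D$ there is a homomorphism $N\otimes R\to R_D$ with $\bar g\mapsto\theta\pi$. Taking a homogeneous component, we may assume that it has degree $0$.

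The module $R_D$ is resolved by the complex
$$
H=\Bigl(\bigotimes_{a,b}\bigl(K[t_{ab}]\xrightarrow{\ t_{ab}^D\ }K[t_{ab}]\bigr)\Bigr)\otimes_KK[s_1,\ldots,s_q]/(s_1^D,\ldots,s_q^D).
$$
As $G$ is free, our homomorphism lifts to a chain map $\rho\colon G\to H$ of degree $0$. Then $\rho(g)=h\pi$, where $h\in T$ and $h\equiv\theta$ modulo the $t_{ab}^D$. Since $H$ is zero in positive internal degrees, $\rho\phi'(e_J)=0$ for $J\neq\emptyset$. Thus the image of $\zeta$ in $C(H)$ is
\begin{equation}\label{image}
h^Q\,\Theta(f_1,\ldots,f_q)\otimes\pi^{\otimes\Gamma},\qquad\text{where } h^Q\equiv\theta^Q\text{ modulo the }t_{ab}^{QD}.
\end{equation}

\emph{Step 3: one multidegree.}
Suppose that $\Theta$ has a non-zero term $\lambda t^\mu e_J$ with $\lambda\in K$ and all $\mu_{ab}<Q$. The complex $C(H)$ is multigraded, with one degree for each $t_{ab}$ and one for each $b\in[q]$; the latter counts $f_b$ and all $s_b^\gamma$. Let $C$ be the summand in the multidegree of
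$$
v=\theta^Qt^\mu f_J\otimes\pi^{\otimes\Gamma}.
$$
By (\ref{image}), $\zeta$ maps to $\lambda v\in C$. The complex $C$ is the tensor product of the following factors.
\begin{enumerate}
\item[(i)] For each $t_{ab}$ there is a factor whose basis is indexed by the sets $A\subseteq\Gamma$ with $D|A|\leq\mu_{ab}+Q(D-1)$. The set $A$ has homological degree $|A|$. Since $\mu_{ab}<Q$, the set $A=\Gamma$ does not occur.
\item[(ii)] For $b\in J$ the factor is spanned by $f_b\pi_b$, where $\pi_b=\prod_\gamma(s_b^\gamma)^{D-1}$.
\item[(iii)] For $b\notin J$ the factor has the basis $\pi_b$ and $f_b\pi_b/s_b^\gamma$, $\gamma\in\Gamma$.
\end{enumerate}
So $C$ starts with $C_j=Kv$. The group $\Gamma$ permutes the basis of $C$ up to sign, and every basis line other than $Kv$ has a proper stabilizer. Hence \ref{group} applies to $C$. But by Step 1 the inclusion of $Kv$ factors through a bounded exact complex, by $v\mapsto\lambda^{-1}\zeta$. This is a contradiction.
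\end{proof}

To turn \ref{smith} into a bound for $r_i$ we count monomials.

\begin{Lemma}\label{count}
Let $\Psi$ be a matrix over $T$ with $a$ columns and rank $r$, and let $\nu\geq1$. Suppose that its entries involve only the variables $t_{1b},\ldots,t_{\nu b}$ with $b\in B$, and have degree at most one in each of these $k-1$ groups. If $\Ker\Psi\subseteq\ft^{[Q]}T^a$, then
$$
a\leq(\nu+1)^{2(k-1)/Q}\,r .
$$
\end{Lemma}
\begin{proof}
Let $\Sigma_d$ be the set of monomials in $\nu$ variables which have degree at most $d$ and all exponents below $Q$. Let $\Sigma_d^+$ consist of these monomials and their products with one variable. We may keep only $r$ independent rows of $\Psi$, since this does not change the kernel. The map $\Psi$ is injective on the vectors whose entries are combinations of products of elements of $\Sigma_d$, one for each group. Hence
$$
a|\Sigma_d|^{k-1}\leq r|\Sigma_d^+|^{k-1}\quad\text{for all }d.
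$$

Put $x=(\nu+1)^{-1/Q}$ and
$$
f=\sum_{d\geq0}|\Sigma_d|x^d=\frac1{1-x}\Bigl(\frac{1-x^Q}{1-x}\Bigr)^\nu .
$$
An element of $\Sigma_d^+\setminus\Sigma_{d+1}$ is the $Q$-th power of one variable times an element of $\Sigma_{d+1-Q}$ in the other variables. As $\nu x^Q=1-x^Q$, we obtain
$$
\sum_{d\geq0}|\Sigma_d^+|x^d\leq\frac fx+\nu x^{Q-1}\frac{1-x}{1-x^Q}\,f=\frac{2-x}{x}\,f\leq x^{-2}f .
$$
Thus $|\Sigma_d^+|\leq x^{-2}|\Sigma_d|$ for some $d$, and the claim follows.
\end{proof}

It remains to bound the number of variables that matter.

\begin{Lemma}\label{variables}
If $M$ violates {\rm(H)} for some $i$, then $z\in\bigwedge^pV'\otimes M_k$ for a subspace $V'\subseteq V$ with $\dim V'<q^{2k}$.
\end{Lemma}
\begin{proof}
Let $W\subseteq\bigwedge^pV$ be the smallest subspace with $z\in W\otimes M_k$, and let $w=\dim W$. By transposition, the rank of the map $\bigwedge^{p-i}U\to P_i$, $\xi\mapsto z(-\wedge\xi)$, is the dimension of the span of the $i$-fold contractions of $W$. The initial monomials of this span include all divisors of degree $p-i$ of the initial monomials of $W$. By the Kruskal--Katona theorem (see \cite[Section 6.4]{HEHI}), a family of at least $\binom qp$ sets of size $p$ has at least $\binom{q}{p-i}$ subsets of size $p-i$. So $w\geq\binom qp$ would imply (H) for all $i$. Hence $w<\binom qk\leq q^k$.

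The coordinates of $\delta z$ in a basis of $F_{k-1}$ are polynomial maps $\omega\colon U\to W$. They satisfy $\iota_y\omega(y)=0$ for $y\in U$, where $\iota_y$ is contraction with $y$. Their values span $W$, because $\delta$ is injective on $M$ and $K$ is infinite. Differentiating $\iota_y\omega(y)=0$ in a direction $u$ gives $\iota_u\omega(y)\in\iota_yW$. So for fixed $y$ the map $u\mapsto\iota_u\omega(y)$ has rank at most $w$. This means that $\omega(y)$ lies in the $p$-th exterior power of a subspace of dimension at most $w$. Adding these subspaces for a basis of $W$, we get $V'$ with $\dim V'\leq w^2$.
\end{proof}

\begin{Theorem}\label{positive}
Let $\chara K=\ell>0$, and let $M$ be a $k$-th syzygy module, $k\geq2$, whose linear strand has length $p\geq1$.
\begin{enumerate}
\item[(i)] If $Q>1$ is a power of $\ell$ and $(k-1)(Q-1)\leq i\leq p$, then
$$
\bl_i(M)\geq(p+k)^{-4k(k-1)/Q}\binom{p+k}{i+k}.
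$$
\item[(ii)] For all $0\leq i\leq p$,
$$
\bl_i(M)\geq\bigl(16\ell k^2\log_2(p+k)\bigr)^{-k}\binom{p+k}{i+k}.
$$
\end{enumerate}
\end{Theorem}
\begin{proof}
By \ref{variables} we may assume that $z\in\bigwedge^p\langle x_1,\ldots,x_\nu\rangle\otimes M_k$ with $\nu+1\leq q^{2k}$. Since $z$ is alternating, the entries of $\psi_i$ are then as required in \ref{count}. The condition in (i) says that $i+k>Q(k-1)$. So \ref{smith} and \ref{count} give
\begin{equation}\label{ri}
r_i\geq q^{-4k(k-1)/Q}\binom{q}{i+k},
\end{equation}
and (i) follows from \ref{ranks}.

For (ii) let $Q$ be the least power of $\ell$ with $Q\geq4k\log_2q$, and put $e=(k-1)(Q-1)$. Then $e+1\leq kQ\leq4\ell k^2\log_2q$. It suffices to show
$$
\bl_i(M)\geq(4(e+1))^{-k}\binom q{i+k}.
$$
For $i\geq e$ this holds because the factor in (\ref{ri}) is at least $2^{-k}$. For $i<e\leq p/2$, we get from \ref{ranks} and (\ref{ri}) that
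$$
r_i\geq2^{-k}\binom qi\binom{q}{e+k}\Big/\binom qe
=2^{-k}\binom q{i+k}\prod_{a=1}^k\frac{(p-e+a)(i+a)}{(p-i+a)(e+a)},
$$
and every factor of the product is at least $1/(2(e+1))$. Finally let $2e\geq p+1$. Herzog's bound for $k=0$ (see \cite[2.7]{RO}) yields
$$
\bl_i(M)\geq\binom pi=\binom q{i+k}\prod_{a=1}^k\frac{i+a}{p+a}\geq(2e)^{-k}\binom q{i+k}.
$$
This completes the proof.
\end{proof}

\begin{Corollary}
Fix $k\geq2$ and a field of positive characteristic. Let $b_i(p)$ be the minimum of $\bl_i$ over all $k$-th syzygy modules, in any number of variables, with a linear strand of length $p$. As $p\to\infty$:
\begin{enumerate}
\item[(i)] $b_i(p)=p^{i+k-o(1)}$ for fixed $i$;
\item[(ii)] $b_i(p)\sim\binom{p+k}{i+k}$ if $i\leq p$ and $i/\log p\to\infty$;
\item[(iii)] $\sum_ib_i(p)\sim2^{p+k}$.
\end{enumerate}
\end{Corollary}
\begin{proof}
The Koszul complex shows $b_i(p)\leq\binom{p+k}{i+k}$. Now (i) follows from \ref{positive}(ii), and (ii) from \ref{positive}(i) with $Q$ as large as possible. Summing (ii) over $i\geq p/4$ gives (iii).
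\end{proof}

\section{Modules whose linear strand has maximal length}
If the linear strand is as long as the whole resolution, the parameters $t_{ab}$ are not needed, and no factor is lost.

\begin{Theorem}\label{maximal}
Let $M$ be a $k$-th syzygy module, $k\geq2$, whose linear strand has length $p=\pd M\geq1$. Then $\bl_i(M)\geq\binom{p+k}{i+k}$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\chara K=\ell>0$ and $i\geq(k-1)(\ell-1)$;
\item[(ii)] $K$ is arbitrary and $i\geq p-p/k$.
\end{enumerate}
\end{Theorem}
\begin{proof}
We have $\pd N=q$. After reducing modulo a maximal $N$-regular sequence of linear forms, we may assume $n=q$. Carry out \ref{constr} with $T=K$, $\ft=0$, $R=S$ and $u_b=\varepsilon_b$ for all $b$. The cycle $z_0$, read in $\bigwedge^qV\otimes N$, corresponds to $z$ under the isomorphism $\Tor_q(N,K)\cong\Tor_p(M,K)$. So $\bar g$ is a non-zero socle element of $N$ of degree $0$, and the conclusion of \ref{nonzero} holds. The proofs of \ref{ranks} and \ref{smith} therefore apply without change. With $Q=\ell$ they give $I_{i+k}=0$ in case (i), which proves that case.

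For (ii) put $j=i+k$. Let $x\in V$ act on a tensor product over $K$ by $x\otimes1+1\otimes x$. For any graded module $X$, the module $S\otimes_KX$ is then free on $1\otimes X$. Replacing one factor at a time, we see that $M^{\otimes r}$ is an $rk$-th syzygy module of $N^{\otimes r}$, with free modules of possibly infinite rank. Its initial degree is $rk$. Hence
\begin{equation}\label{vanish}
\Tor_a(N^{\otimes r},K)_j=0\quad\text{if }a\geq rk\text{ and }a>j.
\end{equation}

Consider the Amitsur complex $0\to K\to N\to N^{\otimes2}\to\cdots$, whose differential is the alternating sum of the insertions of $\bar g$. It is $S$-linear because $\mm\bar g=0$. It is exact because a $K$-linear form with value $1$ on $\bar g$, applied to the first factor, is a contracting homotopy. Split it into exact sequences
$$
0\to Z_r\to N^{\otimes(r+1)}\to Z_{r+1}\to0,\qquad Z_0=K.
$$
Our hypothesis says $i\geq(p-i)(k-1)$. So $j+r\geq(r+1)k$ for $1\leq r\leq p-i$, and by (\ref{vanish}) the maps
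$$
\Tor_{j+r+1}(Z_{r+1},K)_j\to\Tor_{j+r}(Z_r,K)_j
$$
are surjective for these $r$. As $\Tor_{q+1}$ vanishes, we conclude $\Tor_{j+1}(Z_1,K)_j=0$. Thus $\bigwedge^jV=\Tor_j(K,K)_j$ embeds into $\Tor_j(N,K)_j$, which in turn embeds into $\Tor_i(M,K)_{i+k}$.
\end{proof}

To see that (i) is optimal for $\ell=2$, we adapt McCullough's examples to all characteristics and to $k\neq p$. Let $\Lambda(r)$ be the exterior algebra on $a_1,b_1,\ldots,a_r,b_r$. Let $J(r)$ be the ideal generated by the homogeneous components of positive degree of $\prod_\nu(1+a_\nu b_\nu)$. These are the divided powers of $\xi=\sum_\nu a_\nu b_\nu$, so the symplectic group acts on $A(r)=\Lambda(r)/J(r)$. The dimension formula below is classical (compare \cite{DC}); we include a proof.

\begin{Lemma}\label{sympl}
For $d\leq r+1$ we have $\dim A(r)_d=\binom{2r}{d}-\binom{2r}{d-2}$. For $0\neq x\in A(r)_1$, the complex $(A(r),x)$ given by multiplication with $x$ is exact in all degrees below $r$.
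\end{Lemma}
\begin{proof}
A monomial of degree $r+1$ has the form $\mu\prod_{\nu\in X}a_\nu b_\nu$, where $\mu$ is a product of unpaired variables. The set $X'$ of indices which do not occur has $|X|-1$ elements. In $A(r)$ we have $\prod_\nu(1+a_\nu b_\nu)=1$, and hence
$$
\mu\prod_{\nu\in X}(1+a_\nu b_\nu)=\mu\prod_{\nu\in X'}(1-a_\nu b_\nu).
$$
Comparing the top degrees shows $A(r)_{r+1}=0$. This is the formula for $d=r+1$.

Let $d\leq r$. Over $\mathbb{Q}$ we have $J(r)=(\xi)$, so the stated number is a lower bound. It remains one over any field, since the rank of an integer matrix can only drop modulo a prime. For the upper bound we use induction on $r$, the case $r=0$ being trivial. By symmetry we may take $x=a_r$. Then $\bar A=A(r)/(x)\cong A(r-1)\otimes\bigwedge\langle b_r\rangle$, and we have an exact sequence
$$
\bar A_{d-1}\xrightarrow{x}A(r)_d\to\bar A_d\to0 .
$$
By induction $\dim\bar A_{d-1}+\dim\bar A_d=\binom{2r}{d}-\binom{2r}{d-2}$. So the formula holds and the first map is injective, which is the asserted exactness.
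\end{proof}

\begin{Proposition}\label{examples}
Let $K$ be any field, $r=\min(k,p)\geq2$ and $n=p+k$. There is a $k$-th syzygy module $M$ with a linear resolution of length $p$ and
$$
\bl_i(M)=\binom{p+k}{i+k}-\binom{k+r}{r-i-2}\qquad(0\leq i\leq p).
$$
\end{Proposition}
\begin{proof}
Write $U=U_1\oplus U_2$ with $\bigwedge U_1=\Lambda(r)$ and $\dim U_2=|k-p|$. Put
$$
A=\begin{cases}A(r)\otimes\bigwedge U_2&\text{if }k\geq p,\\[2pt]
\bigwedge U\big/\bigl(J(r)\otimes\bigwedge^{p-k}U_2\bigr)&\text{if }k<p.\end{cases}
$$
By \ref{sympl}, $\dim A_{p-i}$ is the number in the statement. Let $C$ be the linear complex with $C_i=A_{p-i}\otimes S(-i)$ for $0\leq i\leq p$, whose differential is multiplication with $\sum_a\varepsilon_a\otimes x_a$.

For a prime $\pp$ let $\lambda(\pp)$ be the largest $i>0$ with $H_i(C\otimes\kappa(\pp))\neq0$, or $0$ if there is none. Then $C_\pp$ is homotopy equivalent to a free complex of length at most $\lambda(\pp)$. We claim that
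$$
\lambda(\pp)=0\quad\text{or}\quad\lambda(\pp)\leq\height\pp-k.
$$
Let $(y_1,y_2)\in(U_1\oplus U_2)\otimes\kappa(\pp)$ be the point given by $\pp$. If it is the origin, then $\lambda(\pp)=p=n-k$. Suppose that it is not.

If $k\geq p$, then $\lambda(\pp)=0$ by \ref{sympl} and the K\"unneth formula. Let $k<p$. The complex $(\bigwedge U,y_1+y_2)$ is exact, so for $i>0$ we have, over $\kappa(\pp)$,
$$
H_i(C\otimes\kappa(\pp))\cong H^{k+1-i}(J(k),y_1).
$$
For $y_1\neq0$ this is $H^{k-i}(A(k),y_1)=0$. For $y_1=0$ it vanishes when $i\geq k$, because $J(k)$ starts in degree $2$; in this case $\height\pp\geq2k$. The claim is proved.

The acyclicity lemma \cite{PESZ} says that over a local ring of depth at least $\lambda$, a finite free complex of length at most $\lambda$ whose higher homology has finite length is acyclic. Applied at a minimal prime of the support of the higher homology of $C$, it shows that this support is empty. So $C$ resolves $M=H_0(C)$, and $\pd M_\pp\leq\lambda(\pp)$ for all $\pp$. By the claim, $M$ satisfies $\mathcal{S}_k$.
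\end{proof}

\begin{Corollary}
Let $\chara K=2$, $k\geq2$, $p\geq1$ and $0\leq i\leq p$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\bl_i(M)\geq\binom{p+k}{i+k}$ for every $k$-th syzygy module $M$ whose linear strand has length $p=\pd M$;
\item[(ii)] the same bound holds for every $k$-th syzygy module with a linear resolution of length $p$;
\item[(iii)] $i\geq\min(k,p)-1$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by \ref{examples}. Assume (iii). For $i\geq k-1$ the bound is \ref{maximal}(i). For $i=p-1$ it is R\"omer's inequality $\bl_{p-1}(M)\geq p+k$ from \cite[2.14]{RO}, and for $i=p$ it is trivial.
\end{proof}

\end{document}
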